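\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Maximal arithmetic degree without canonical heights]
{Density of points with maximal arithmetic degree without canonical heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation and Conventions}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Sano and Shibata proved that a surjective endomorphism $f$ of a projective variety
over a number field, with first dynamical degree $\delta_f>1$, admits a Zariski dense
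set of algebraic points of arithmetic degree $\delta_f$ whose orbits are pairwise disjoint.
We give a short proof which uses only textbook properties of Weil heights and ample divisors.
The nef eigendivisor and its canonical height are replaced by a solution $E$ of the linear
equation $f^*E-\lambda E\equiv H$, where $H$ is ample and $\lambda$ is not an eigenvalue of $f^*$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}
Let $f: X \to X$ be a surjective endomorphism of a projective variety of positive
dimension, both defined over a number field $K$.
The \textit{first dynamical degree} $\delta_f$ is the exponential growth rate of the
degrees of the iterates of $f$, and the \textit{arithmetic degree} $\alpha_f(x)$ is the
exponential growth rate of the height along the forward orbit $O_f(x)$ of $x \in X(\Kb)$.
The second never exceeds the first (\cite{KS16a}, \cite{Mat20}),
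and one asks how often they are equal.

\begin{defn}[{\cite[Definition 1.4]{SS20}}]\label{defn_main}
The pair $(X,f)$ \textit{has densely many $\Kb$-rational points with maximal arithmetic degree}
if some Zariski dense subset $S \subset X(\Kb)$ has these two properties:
\begin{itemize}
\item[(1)] at each $x \in S$, the limit $\alpha_f(x)$ exists and equals $\delta_f$;
\item[(2)] the orbits $O_f(x)$, $x \in S$, are pairwise disjoint.
\end{itemize}
\end{defn}

Sets of this kind were constructed by Kawaguchi and Silverman for certain self-maps of the
affine plane \cite[Theorem 3]{KS14}, and by Matsuzawa, Sano and Shibata for automorphisms of
smooth projective varieties \cite[Theorem 1.7]{MSS18}.
Our aim is a simpler proof of the general theorem of Sano and Shibata.

\begin{thm}[cf.~{\cite[Theorem 1.8]{SS20}}]\label{thm_main}
For every surjective endomorphism $f$ of a projective variety $X$ of positive dimension
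over a number field $K$, the pair $(X,f)$ has densely many $\Kb$-rational points with
maximal arithmetic degree.
\end{thm}

\begin{rem}
Nothing is assumed about the singularities of $X$.
The case $\delta_f=1$, which is set aside in \cite{SS20}, is included because it costs
only one line.
The separate results of \cite{SS20} on points over a fixed number field,
for special classes of varieties, are not treated here.
\end{rem}

The proof in \cite{SS20} passes to the normalization and takes a nef class
$D \not\equiv 0$ with $f^*D \equiv \delta_f D$, which exists by a theorem of
Perron--Frobenius type.
It lifts this relation to an $\R$-linear equivalence by \cite[Theorem 6.4]{MMSZZ20},
forms the canonical height of \cite{CS93} to bound $\alpha_f(x)$ from below,
and quotes the upper bound.
The lifting is needed because a numerically trivial divisor can have unbounded height.
One can avoid it, as in \cite[Section 9]{MSS18}, by using the canonical height of
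\cite[Theorem 5]{KS16a}, but that rests on N\'eron's square-root estimate for the heights
of algebraically trivial divisors.

We use none of these results. Instead of an eigenvalue of $f^*$, we take a number
$\lambda>1$ which is \textit{not} an eigenvalue, and solve
$$f^*E-\lambda E \equiv H$$
with $H$ ample. Ampleness is a numerical property, so there is nothing to lift:
$h_E \circ f-\lambda h_E$ is already an ample height.
The sign of $h_E$ along the orbit of $x$ then decides whether the height grows faster or
more slowly than $\lambda^n$.
Varying $\lambda$ shows that $\alpha_f(x)$ exists and is $1$ or an eigenvalue.
Taking $\lambda$ just below $\delta_f$ produces the points with $\alpha_f(x)=\delta_f$.

Several ingredients come from earlier work.
Xie \cite{Xie25} studied the numbers $\lambda$ for which the image of $f^*-\lambda$ meets
the ample cone or the big cone.
The closest height argument is that of Matsuzawa and Xie \cite{MX24}, who start a recursive
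height inequality at a point of a suitable curve and obtain densely many points with
$\alpha_f(x) \geq \delta_f-\eps$ for any dominant rational map;
see also \cite{Mat25} for generic orbits.
Lemma \ref{lem_seq} is a scalar form of the usual cone argument of hyperbolic dynamics.
The existence of $\alpha_f(x)$ and its relation to eigenvalues are due to Kawaguchi and
Silverman \cite{KS16b}, who used canonical heights for Jordan blocks
(see \cite{SXY25} for a refinement).
Finally, separating orbits by large prime factors of the degrees of points, and obtaining
density by enumerating the closed subsets, are ideas of \cite[Section 3]{SS20}.
We keep both, but write the required points down directly on a curve, without the
successive reductions of \cite[Lemma 3.3]{SS20}.

Section \ref{sec_prelim} states the standard facts that we use.
Section \ref{sec_max} contains the main simplification, a criterion for
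$\alpha_f(x)=\delta_f$ in terms of a single Weil height.
The proof of Theorem \ref{thm_main} is completed in Section \ref{sec_orb}.

\section{Preliminaries}\label{sec_prelim}

\begin{notation}
\leavevmode
\begin{itemize}
\item Varieties are geometrically integral. We fix $X$, $f$ and $K$ as in
Theorem \ref{thm_main}, put $d=\dim X$, and fix an embedding $X \subset \PP^N_K$ with
hyperplane class $H$.

\item Curves, closed subsets and divisors are taken over $\Kb$.
A \textit{divisor} on a projective variety $V$ over $\Kb$ is an element of
$\Pic(V) \otimes \R$. It is \textit{ample} if it is a positive linear combination of ample
line bundles. The space of divisors modulo numerical equivalence $\equiv$ is $N^1(V)_\R$.

\item $\Sigma$ is the set of real eigenvalues of $f^*$ on $N^1(X_{\Kb})_\R$.

\item We put $\delta_f=\lim_{n \to \infty} ((f^n)^*H \cdot H^{d-1})^{1/n} \geq 1$.

\item With a height function $h_H \geq 1$, we put
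$$\underline\alpha_f(x)=\liminf_{n \to \infty} h_H(f^n(x))^{1/n}, \qquad
\overline\alpha_f(x)=\limsup_{n \to \infty} h_H(f^n(x))^{1/n},$$
and write $\alpha_f(x)$ for their common value when they agree.
\end{itemize}
\end{notation}

Besides elementary algebraic geometry, the following theorem is all that we quote.
See \cite[Sections 1.1 and 1.3]{Laz04} for (1), and \cite[Sections 2.3 and 2.4]{BG06}
for (2) and (3), which pass from line bundles to divisors by linearity.

\begin{thm}\label{thm_std}
Let $V$ be a projective variety over $\Kb$.
\begin{itemize}
\item[(1)] The space $N^1(V)_\R$ has finite dimension. Ampleness of a divisor depends only
on its numerical class, and the ample classes form an open cone.
\item[(2)] Each divisor $D$ has a height function $h_D: V(\Kb) \to \R$, well defined
modulo bounded functions. Modulo bounded functions, $D \mapsto h_D$ is $\R$-linear and
commutes with pull-back by morphisms.
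\item[(3)] If $D$ is ample, then $h_D$ is bounded below, and any set of points of bounded
degree on which $h_D$ is bounded above is finite (Northcott's theorem).
\end{itemize}
\end{thm}

Let $A$ be ample with $h_A \geq 1$, and let $h_E$ be a height function of any divisor $E$.
For small $\eta>0$ the divisors $A \pm \eta E$ are ample, so
$\eta|h_E| \leq h_A+c \leq (1+c)h_A$ for some $c>0$. Thus
\begin{equation}\label{eq_dom}
h_A \geq \eps |h_E| \quad \text{for some } \eps \in (0,1).
\end{equation}
In particular, any ample height $h_A \geq 1$ may replace $h_H$ in the definitions of
$\underline\alpha_f$ and $\overline\alpha_f$.
Also $h_H \circ f$ is at most a constant multiple of $h_H$, so
$1 \leq \underline\alpha_f(x) \leq \overline\alpha_f(x)<\infty$.

The next lemma is well known. We include the proof to make clear that normality plays no role.

\begin{lem}\label{lem_geom}
\leavevmode
\begin{itemize}
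\item[(1)] The morphism $f$ is finite.
\item[(2)] Every $\mu \in \Sigma$ satisfies $\mu \leq \delta_f$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Every curve is the image under $f$ of a curve. By the projection formula, $f^*$ is
injective on $N^1(X_{\Kb})_\R$, hence surjective.
So $H$ is numerically a pull-back by $f$, and $f$ contracts no curve.

(2) We may assume $\mu>0$. Take $M \not\equiv 0$ with $f^*M \equiv \mu M$ and an irreducible
curve $\Gamma$ with $(M \cdot \Gamma) \neq 0$.
Rescale $M$ so that $(M \cdot \Gamma)>0$ and $H-M$ is ample.
If $\Gamma$ is cut out by forms of degree $m$, then $d-1$ general such forms cut out on $X$
an effective $1$-cycle having $\Gamma$ as a component. Pull-backs of ample divisors are nef, so
$$\mu^n (M \cdot \Gamma) \leq ((f^n)^*H \cdot \Gamma) \leq m^{d-1}((f^n)^*H \cdot H^{d-1}).$$
Take $n$-th roots and let $n \to \infty$.
\end{proof}

\section{Maximal arithmetic degree}\label{sec_max}
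The goal of this section is Proposition \ref{prop_max}.
We apply the following lemma first to heights and then to intersection numbers.

\begin{lem}\label{lem_seq}
Let $0<\eps<1<\lambda$, and let $(u_n)_{n \geq 0}$ be a real sequence such that
$$v_n:=u_{n+1}-\lambda u_n \geq \eps|u_n| \quad \text{for all } n.$$
If some $u_k$ is positive, then $\liminf v_n^{1/n}>\lambda$.
Otherwise $\limsup v_n^{1/n}<\lambda$.
\end{lem}

\begin{proof}
If $u_k>0$, then by induction $u_{n+1} \geq (\lambda+\eps)u_n>0$ for $n \geq k$, and so
$v_n \geq \eps(\lambda+\eps)^{n-k}u_k$.
If no term is positive, then
$$0 \leq |u_{n+1}|=\lambda|u_n|-v_n \leq (\lambda-\eps)|u_n|,$$
and so $v_n \leq \lambda|u_n| \leq \lambda(\lambda-\eps)^n|u_0|$.
\end{proof}

\begin{lem}\label{lem_sign}
Let $\lambda>1$ with $\lambda \notin \Sigma$. There are a divisor $E$ with
$f^*E-\lambda E \equiv H$ and a height function $h_E$ such that, for every $x \in X(\Kb)$,
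\begin{itemize}
\item[(1)] $\underline\alpha_f(x)>\lambda$ if $h_E(f^k(x))>0$ for some $k \geq 0$;
\item[(2)] $\overline\alpha_f(x)<\lambda$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
The divisor $E$ exists because $f^*-\lambda$ is invertible on $N^1(X_{\Kb})_\R$.
Then $A=f^*E-\lambda E$ is ample, and
$$h_A:=h_E \circ f-\lambda h_E$$
is a height function of $A$, hence bounded below.
Subtracting a constant $c$ from $h_E$ adds $(\lambda-1)c$ to $h_A$, so we can choose $h_E$
with $h_A \geq 1$.
By \eqref{eq_dom}, Lemma \ref{lem_seq} applies to $u_n=h_E(f^n(x))$ and $v_n=h_A(f^n(x))$.
This gives (1) and (2), since $h_A$ computes $\underline\alpha_f$ and $\overline\alpha_f$.
\end{proof}

\begin{prop}\label{prop_max}
\leavevmode
\begin{itemize}
\item[(1)] For every $x \in X(\Kb)$, the limit $\alpha_f(x)$ exists, belongs to
$\Sigma \cup \{1\}$, and is at most $\delta_f$.
\item[(2)] There are a divisor $D$ with $(D \cdot H^{d-1})>0$ and a height function $h_D$
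such that $\alpha_f(x)=\delta_f$ whenever $h_D(x)>0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem_sign}, the interval
$[\underline\alpha_f(x),\overline\alpha_f(x)] \subset [1,\infty)$ is contained in the finite
set $\Sigma \cup \{1\}$, so it is a single point.
This point is at most $\delta_f$ by Lemma \ref{lem_geom} (2).

(2) If $\delta_f=1$, then $D=H$ works by (1).
Otherwise choose $\lambda \in (1,\delta_f)$ such that $[\lambda,\delta_f)$ does not meet
$\Sigma$, and take $E$ and $h_E$ from Lemma \ref{lem_sign}.
Choose $\eps \in (0,1)$ such that $H \pm \eps E$ are ample.
Their pull-backs by $f^n$ are nef, so the numbers $u_n=((f^n)^*E \cdot H^{d-1})$ satisfy
$$v_n=u_{n+1}-\lambda u_n=((f^n)^*H \cdot H^{d-1}) \geq \eps|u_n|.$$
Since $v_n^{1/n} \to \delta_f>\lambda$, Lemma \ref{lem_seq} shows that $u_k>0$ for some $k$.
Put $D=(f^k)^*E$ and $h_D=h_E \circ f^k$. Then $(D \cdot H^{d-1})=u_k>0$.
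If $h_D(x)>0$, then $\alpha_f(x)>\lambda$ by Lemma \ref{lem_sign}.
By (1) and the choice of $\lambda$, this forces $\alpha_f(x)=\delta_f$.
\end{proof}

\section{Disjoint orbits}\label{sec_orb}
It remains to find enough points with $h_D>0$ and to keep their orbits apart.
We fix $D$ and $h_D$ as in Proposition \ref{prop_max} (2).

\begin{lem}\label{lem_point}
For every proper closed subset $Y \subset X_{\Kb}$ and every prime $p$, there is a point
$x \in X(\Kb) \setminus Y$ such that $h_D(x)>0$ and $p$ divides $[K(x):\Q]$.
\end{lem}

\begin{proof}
The $1$-cycle cut out on $X$ by $d-1$ general hyperplanes has no component in $Y$.
Since $(D \cdot H^{d-1})>0$, one of its components $C$ has $(D \cdot C)>0$,
that is, $D|_C$ is ample.
Some ratio $t=T_i/T_j$ of coordinates of $\PP^N_K$ is a nonconstant rational function on $C$,
so it takes all but finitely many values of $\Kb$ on $C \setminus (Y \cup \{T_j=0\})$.
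For each large integer $m$, pick a point $y_m$ of this set with
$$t(y_m)=m+\sqrt[p]{2}.$$
Then $\sqrt[p]{2} \in K(y_m)$, so $p$ divides $[K(y_m):\Q]$.

Let $L \supset K(\sqrt[p]{2})$ be a number field over which $C$ is defined.
The conjugates of $y_m$ over $L$ lie on $C$ and on the hyperplane
$T_i=(m+\sqrt[p]{2})T_j$, so there are at most $\deg C$ of them.
Thus the $y_m$ are infinitely many points of $C$ of bounded degree.
By Northcott's theorem for $D|_C$, one of them has $h_D(y_m)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $f$ is finite, there is a bound $B$ for the number of points in its fibers.
For $x \in X(\Kb)$, let $P(x)$ be the finite set of primes $p>B$ dividing $[K(x):\Q]$.
The conjugates of $x$ over $K(f(x))$ lie in one fiber of $f$, so $[K(x):K(f(x))] \leq B$.
Hence $P(f(x))=P(x)$, and $P$ is constant on each orbit.

As $\Kb$ is countable, we can list the proper closed subsets of $X_{\Kb}$ as
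$Y_1,Y_2,\ldots$.
For $i=1,2,\ldots$ in turn, choose a prime $p_i>B$ outside $\bigcup_{j<i}P(x_j)$, and then,
by Lemma \ref{lem_point}, a point $x_i \notin Y_i$ with $h_D(x_i)>0$ and $p_i \in P(x_i)$.

The set $S=\{x_1,x_2,\ldots\}$ lies in no $Y_i$, so it is Zariski dense.
Each $x_i$ has $\alpha_f(x_i)=\delta_f$ by Proposition \ref{prop_max}.
The sets $P(x_i)$ are pairwise distinct, so the orbits $O_f(x_i)$ are pairwise disjoint.
\end{proof}

\end{document}
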